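\documentclass[a4paper,reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Frob}{\mathrm{F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Powers of two in Stark units}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K/k$ be an abelian extension of a totally real field of degree $d$ in which a real place splits totally. Roblot asked whether, under his hypotheses, the Stark unit of $K/k$ is always a square once $d$ is large in terms of $[K:k]$. We show that Stark's conjecture, for a single auxiliary extension of $k$, implies a positive answer with the optimal bound $d\geq 4$, whatever the degree of $K/k$. More generally, if the complex conjugations generate a subgroup of $\Gal(K/k)$ of order $2^\rho$ and $d\geq\rho+3$, then the Stark unit is a $2^{d-2-\rho}$-th power. In a second part, we answer the question without any auxiliary extension when $2$ is a primitive root modulo the odd part of $[K:k]$.
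\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a totally real number field of degree $d\geq 3$. Fix a real place $v$ of $k$ and a place $w$ of $k^{\mathrm{ab}}$ above $v$. Consider a finite abelian extension $K/k$, with group $G$, in which $v$ splits totally. We write $S(K/k)$ for the set made of the infinite places of $k$ and the primes ramified in $K$. For a finite set of places $S\supset S(K/k)$, we write $L_{K/k,S}(s,\chi)$ for the $L$-function of a character $\chi$ of $G$ without its Euler factors in $S$. Stark's conjecture \cite{stark}, in the form given in \cite[\S IV.2]{tate}, reads as follows.

\begin{conjecture*}[$\St(K/k,S)$]
There is a unit $\varepsilon$ of $K$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every character $\chi$ of $G$,
\[
L'_{K/k,S}(0,\chi)=-\frac12\sum_{g\in G}\chi(g)\log|\varepsilon^g|_w .
\]
\item We have $|\varepsilon|_{w'}=1$ at every place $w'$ of $K$ not above $v$.
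\item The field $K(\sqrt\varepsilon)$ is abelian over $k$.
\end{enumerate}
\end{conjecture*}

Parts (1) and (2) determine $\varepsilon$ up to sign. We take it positive at $w$ and call it the Stark unit.\footnote{The unit of \cite{roblot} is the inverse of this one.} Over real quadratic fields, the algebraicity of Stark units was recently proved by Radchenko and Wheeler \cite{rw}. For $d\geq3$ the conjecture is open (see the introduction of \cite{zhang}), and we do not prove it here. Like the index formulae of \cite{roblot}, our results are conditional on instances of it, which are specified in each statement.

The Stark unit is often a square. Dummit and Hayes \cite{dh} predicted this, from a refinement of the conjecture, for a family of totally real cubic fields, and checked it with the numerical methods of \cite{dst}. Roblot \cite{roblot} studied the phenomenon in arbitrary degree. For a real place $\sigma$ of $k$, let $c_\sigma\in\Gal(k^{\mathrm{ab}}/k)$ be the complex conjugation at $\sigma$. His assumptions (A1), (A2) and (A3) amount to the following.
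\begin{enumerate}[label=(H\arabic*)]
\item The $c_\sigma$ with $\sigma\neq v$ all have the same non trivial image $\tau$ in $G$.
\item The decomposition group of every finite prime in $S$ contains $\tau$.
\end{enumerate}
Under these assumptions he proved that the Stark unit is a square for $d\geq4$ when $K/k$ is quadratic, cyclic quartic, or cyclic sextic with further conditions. He then asked \cite[\S2]{roblot} whether for each $m$ there is a constant $D(m)$ such that the Stark unit is a square whenever $[K:k]=2m$ and $d\geq D(m)$.

We show that Stark's conjecture forces a positive answer, with a constant that does not depend on $m$. Neither (H1) nor (H2) is needed for the general statement (Theorem~\ref{th:main} and Corollary~\ref{cor:power}).

\begin{theorem*}
Let $2^\rho$ be the order of the subgroup of $G$ generated by the complex conjugations, and assume that $d\geq\rho+3$. There are an abelian extension $K'/k$ containing $K$, in which $v$ splits totally, and a set $S'$ such that $\St(K'/k,S')$ implies both $\St(K/k,S)$ and
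\[
\varepsilon\in (K^\times)^{2^{d-2-\rho}} .
\]
\end{theorem*}

Under (H1) we have $\rho=1$, so the Stark unit is a $2^{d-3}$-th power. One can thus take $D(m)=4$ for all $m$, and an example of Roblot shows that $4$ cannot be replaced by $3$. If moreover $K/K^\tau$ is ramified at an odd prime, then the Stark unit is a $2^{d-2}$-th power.

The proof starts from a familiar remark. If two complex conjugations are distinct in $K'$ and agree in $K$, then their product fixes the Stark unit of $K'$, whose norm to $K$ is therefore a square. To separate all the conjugations one may need about $d$ new ramified primes. Their Euler factors can absorb the whole power of $2$ that was gained. The new step is to choose the Frobenius elements of these primes so that the product of their Euler factors is the \emph{norm element} of a cyclic extension of degree $2^d$, ramified at only two primes. Then only two Euler factors remain, however large $d$ is.

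Auxiliary primes of this type are a standard tool for Euler systems \cite{rubin}. Primes whose Frobenius is a complex conjugation are used by Dasgupta \cite{dasgupta} to turn an Euler factor into a factor $2$. Divisibilities like ours are what one expects from the equivariant Tamagawa number conjecture, see \cite{burns}. Bullach, Burns, Daoud and Seo \cite{bbds} deduce cases of that conjecture from the norm relations after inverting $2$, and Dasgupta, Kakde and Silliman \cite{dks} include the prime $2$ for the minus part of CM extensions. Our argument uses only class field theory and Chebotarev's theorem.

In Section~2 we translate the conjecture into the group ring. Section~3 constructs the auxiliary extensions and Section~4 proves the main theorem. In Section~5 we assume only that the Stark unit of $K/k$ exists. We deduce from Roblot's index formula that $D(m)=4+v_2(m)$ is admissible when $2$ is a primitive root modulo the odd part of $m$ (Theorem~\ref{th:primitive}).

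\section{The Stark element}

\noindent\textbf{Throughout Sections 2 to 4, the fields $K$, $L$ and $K'$ are finite abelian extensions of $k$ in which $v$ splits totally.}

\smallskip

The only roots of unity in such a field are $\pm1$. Let $E_K$ be the group of units $x$ of $K$ such that $|x|_{w'}=1$ for all places $w'$ not above $v$. Define
\[
\ell_K:E_K\to\R[G],\qquad \ell_K(x):=-\frac12\sum_{g\in G}\log|x^g|_w\;g^{-1}.
\]
This is a homomorphism of $\Z[G]$-modules, and its kernel is $\{\pm1\}$ by Kronecker's theorem. Let $\theta_{K,S}\in\R[G]$ be the element such that
\[
\chi(\theta_{K,S})=L'_{K/k,S}(0,\bar\chi)\quad\text{for all characters $\chi$ of $G$.}
\]
It exists unconditionally. Parts (1) and (2) of the conjecture say exactly that $\varepsilon\in E_K$ and $\ell_K(\varepsilon)=\theta_{K,S}$.

For $K\subset L$, let $\pi_{L/K}:\R[\Gal(L/k)]\to\R[G]$ be the restriction map and let $\Nm_{L/K}$ be the norm. We write $\Frob_\fp$ for the Frobenius element of an unramified prime $\fp$.

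\begin{lemma}\label{lem:basic}
Let $K\subset L$ and let $\sigma\neq v$ be a real place of $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\pi_{L/K}\circ\ell_L=\ell_K\circ\Nm_{L/K}$. If $S\supset S(L/k)$, then $\pi_{L/K}(\theta_{L,S})=\theta_{K,S}$.
\item For a prime $\fp\notin S$, we have $\theta_{K,S\cup\{\fp\}}=(1-\Frob_\fp^{-1})\,\theta_{K,S}$.
\item We have $x^{c_\sigma}=x^{-1}$ for all $x\in E_K$, and $c_\sigma\theta_{K,S}=-\theta_{K,S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions and the invariance of $L$-functions under inflation.

By \cite[Prop.~I.3.4]{tate}, the order of $L_{K/k,S}(s,\chi)$ at $s=0$ is $|S|-1\geq2$ if $\chi$ is trivial. Otherwise it is the number of places in $S$ whose decomposition group lies in the kernel of $\chi$. Since $v$ is always such a place, all these functions vanish at $0$. We get (b) by differentiating
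\[
L_{K/k,S\cup\{\fp\}}(s,\bar\chi)=\big(1-\bar\chi(\Frob_\fp)\,\mathrm{N}\fp^{-s}\big)L_{K/k,S}(s,\bar\chi).
\]
If $\chi(c_\sigma)=1$, the order is at least $2$ and $\chi(\theta_{K,S})=0$. Hence $(1+c_\sigma)\theta_{K,S}=0$. Finally, an embedding of $K$ above $\sigma$ sends $x^{1+c_\sigma}$ to the square of the modulus of $x$, which is $1$.
\end{proof}

\section{Auxiliary extensions}

Let $N\geq2$ be a power of $2$ and let $\mu_N$ be the group of $N$-th roots of unity. Set
\[
V_N:=\{x\in k^\times: N\mid\mathrm{ord}_\fp(x)\text{ for all primes }\fp\},\qquad
\Omega_N:=k\big(\mu_N,V_N^{1/N}\big).
\]
The group $V_N/(k^\times)^N$ is finite, by the finiteness of the class group and the unit theorem. Thus $\Omega_N/k$ is a finite Galois extension. It is unramified at the odd primes, by which we mean the primes not dividing $2$. The next lemma is a standard consequence of class field theory, and we recall its proof.

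\begin{lemma}\label{lem:cft}
Let $Q$ be a finite set of primes of $k$ and let $\Sigma_0$ be a set of real places. For $\fq\in Q$, let $\lambda_\fq:\mathcal O_\fq^\times\to\mu_N$ be a continuous character of the local units. Assume that
\begin{equation}\label{eq:recip}
\prod_{\fq\in Q}\lambda_\fq(x)\prod_{\sigma\in\Sigma_0}\operatorname{sgn}\sigma(x)=1
\end{equation}
for all $x\in V_N$ prime to $Q$. Then there is an id\`ele class character of $k$, with values in $\mu_N$, that restricts to $\lambda_\fq$ on $\mathcal O_\fq^\times$ for $\fq\in Q$, is ramified at the places in $\Sigma_0$, and is unramified at all other places.
\end{lemma}

\begin{proof}
Let $J$ be the group of id\`eles and let $W:=\prod_\fp\mathcal O_\fp^\times\times\prod_\sigma k_\sigma^\times$. The left hand side of \eqref{eq:recip} defines a character $\lambda$ of $W$ with open kernel.

Let $a=xb^N$ be an element of $W$ with $x\in k^\times$ and $b\in J$. Then $x\in V_N$. Replacing $(x,b)$ by $(xy^N,b/y)$ for a suitable $y\in k^\times$, we may assume that $x$, and hence $b$, is a unit at every $\fq\in Q$. Then $\lambda(a)$ is the left hand side of \eqref{eq:recip} evaluated at $x$, so $\lambda(a)=1$.

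Therefore $\lambda$ factors through the image of $W$ in $J/k^\times J^N$. This abelian group is killed by $N$, so $\lambda$ extends to it with values in $\mu_N$. The extension is continuous on $J$ because it is trivial on $\ker\lambda$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $\tau\in G$ be the image of $c_\sigma$ for some real place $\sigma\neq v$. Let $t:=1$ if $\tau$ lies in the inertia group of an odd prime, and $t:=2$ otherwise. There exist a set $Q$ of $t$ odd primes outside $S$ and a cyclic extension $F/k$ of degree $N$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the Frobenius element in $G$ of every prime in $Q$ is $\tau$;
\item $F/k$ is totally ramified at the primes in $Q$ and unramified at all other places, finite or infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose a lift $\varphi\in\Gal(K\Omega_N/k)$ of $\tau$ that fixes $\mu_N$. If $t=1$, we take $\varphi$ in an inertia group at the given odd prime, and then $\varphi$ fixes all of $\Omega_N$. If $t=2$, we take the product of a complex conjugation above $\sigma$ and a complex conjugation above $v$. Both invert $\mu_N$, and the second is trivial on $K$.

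By Chebotarev's theorem there are primes $\mathfrak Q_j$ of $K\Omega_N$, for $1\leq j\leq t$, with Frobenius element $\varphi$ and lying above distinct odd primes $\fq_j\notin S$. Let $Q$ be the set of the $\fq_j$. It satisfies (a).

Since $\varphi$ fixes $\mu_N$, we have $\mathrm N\fq_j\equiv1\pmod N$. The congruence
\[
\lambda_j(u)\equiv u^{(\mathrm N\fq_j-1)/N}\pmod{\mathfrak Q_j}
\]
defines a surjective character $\lambda_j:\mathcal O_{\fq_j}^\times\to\mu_N$. For $x\in V_N$ prime to $Q$, the definition of the Frobenius element gives
\[
\lambda_j(x)=\varphi(x^{1/N})/x^{1/N}.
\]
The right hand side does not depend on $j$, and it equals $1$ if $t=1$. So Lemma~\ref{lem:cft} applies, with $\Sigma_0$ empty, to $\lambda_1$ if $t=1$ and to the pair $(\lambda_1,\lambda_2^{-1})$ if $t=2$. The class field $F$ of the resulting character is cyclic of degree dividing $N$. Its inertia groups at the $\fq_j$ have order $N$, which gives (b).
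\end{proof}

Set $L:=KF$ and $\Gamma:=\Gal(L/K)$. The inertia group of $\fq_1$ in $\Gal(L/k)$ is contained in $\Gamma$ and maps onto $\Gal(F/k)$. Hence it is equal to $\Gamma$, which is cyclic of order $N$.

\begin{proposition}\label{prop:quadratic}
Let $\sigma\neq v$ be any real place of $k$ and let $\gamma'\in\Gamma$. There are infinitely many primes $\fr$ of $k$ such that the Frobenius element of $\fr$ in $\Gal(L/k)$ is $c_\sigma\gamma'$, and such that $k$ has a quadratic extension ramified exactly at $\fr$ and $\sigma$.
\end{proposition}

\begin{proof}
The extension $L\Omega_2/k$ is abelian. Lift $\gamma'$ to an element $\tilde\gamma$ of its inertia group at $\fq_1$. Since $\fq_1$ is odd, $\tilde\gamma$ fixes $\Omega_2$. Let $\fr$ be an odd unramified prime with Frobenius element $c_\sigma\tilde\gamma$. For $x\in V_2$ prime to $\fr$, the quadratic residue symbol is
\[
\Big(\frac x\fr\Big)=\frac{c_\sigma(\sqrt x)}{\sqrt x}=\operatorname{sgn}\sigma(x).
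\]
We conclude by Lemma~\ref{lem:cft} with $N=2$, $Q=\{\fr\}$ and $\Sigma_0=\{\sigma\}$.
\end{proof}

\section{Divisibility by powers of two}

Let $\sigma_1,\dots,\sigma_n$ be $n\geq1$ distinct real places of $k$ other than $v$, and write $c_i:=c_{\sigma_i}$. Let $2^\rho$ be the order of the subgroup of $G$ generated by the $c_i$. Let $\tau$ be the image of $c_1$ in $G$, and let $t\in\{1,2\}$ be as in Proposition~\ref{prop:cyclic}.

\begin{theorem}\label{th:main}
There exist an abelian extension $K'/k$ and a set $S'\supset S\cup S(K'/k)$ with the following properties. The field $K'$ contains $K$, the place $v$ splits totally in $K'$, we have $[K':K]=2^{2n+1}$ and $|S'\setminus S|=n+t$, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\St(K'/k,S')$ holds, then
\[
2^t\,\theta_{K,S}\in 2^{\,n-\rho+1}\,\ell_K(E_K);
\]
\item if $M\theta_{K',S'}\in\ell_{K'}(E_{K'})$ for some integer $M\geq1$, then
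\[
2^tM\,\theta_{K,S}\in2^{\,n-\rho}\,\ell_K(E_K).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cyclic} with $N:=2^{n+1}$. This gives $Q$, $F$, $L=KF$ and $\Gamma$. Let $\gamma$ be a generator of $\Gamma$ and set $T:=S\cup Q$, so that $T\supset S(L/k)$.

By Proposition~\ref{prop:quadratic} we can choose distinct primes $\fr_1,\dots,\fr_n$ outside $T$ and quadratic extensions $k_i/k$, ramified exactly at $\fr_i$ and $\sigma_i$, such that
\begin{equation}\label{eq:frob}
\Frob_{\fr_i}^{-1}=c_i\,\gamma^{2^{i-1}}\quad\text{in }\Gal(L/k),\qquad 1\leq i\leq n .
\end{equation}
We set
\[
K':=L\,k_1\cdots k_n\quad\text{and}\quad S':=T\cup\{\fr_1,\dots,\fr_n\}.
\]
The place $v$ splits in $K$, in $F$ and in each $k_i$, so it splits totally in $K'$. The prime $\fr_i$ is ramified in $k_i$, but not in $L$ or in $k_j$ for $j\neq i$. Hence $[K':L]=2^n$ and $[K':K]=2^{2n+1}$.

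Fix an element $g\in\Gal(K'/k)$ whose restriction to $L$ is $c_1\gamma^{2^n}$. Write $N_\Gamma$ for the sum of the elements of $\Gamma$. The proof proceeds through three claims.

\begin{claim}\label{cl:euler}
$\pi_{K'/L}\big((1-g)\,\theta_{K',S'}\big)=N_\Gamma\,\theta_{L,T}$.
\end{claim}

By parts (a) and (b) of Lemma~\ref{lem:basic} and by \eqref{eq:frob}, the left hand side equals
\[
\big(1-c_1\gamma^{2^n}\big)\prod_{i=1}^n\big(1-c_i\gamma^{2^{i-1}}\big)\,\theta_{L,T}.
\]
Each $c_i$ acts on $\theta_{L,T}$ as $-1$ by part (c). Since $\gamma$ has order $2^{n+1}$, the expression becomes
\[
\prod_{j=0}^{n}\big(1+\gamma^{2^j}\big)\,\theta_{L,T}=\sum_{a=0}^{2^{n+1}-1}\gamma^a\,\theta_{L,T}=N_\Gamma\,\theta_{L,T}.
\]

\begin{claim}\label{cl:norm}
For every $y\in E_{K'}$ there is $z\in E_L$ with $\Nm_{K'/L}(y)=z^{2^{n-\rho}}$.
\end{claim}

Let $C$ be the subgroup of $\Gal(K'/k)$ generated by the $c_i$. The element $c_i$ is non trivial on $k_j$ if and only if $i=j$, so $|C|=2^n$. The $c_i$ are trivial on $F$, so the image of $C$ in $\Gal(L/k)$ has order $2^\rho$. Therefore $H:=C\cap\Gal(K'/L)$ has order $2^{n-\rho}$.

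By Lemma~\ref{lem:basic}(c), there is a character $\nu:C\to\{\pm1\}$ such that $y^h=y^{\nu(h)}$ for all $h\in C$. Let $L_1$ be the fixed field of $H$. If $\nu$ is non trivial on $H$, then $\Nm_{K'/L_1}(y)=1$ and we take $z:=1$. Otherwise $y\in L_1$ and $\Nm_{K'/L_1}(y)=y^{|H|}$, and we take $z:=\Nm_{L_1/L}(y)$.

\begin{claim}\label{cl:descent}
Assume that $\ell_{K'}(y)=\kappa\,(1-g)\,\theta_{K',S'}$ with $y\in E_{K'}$ and $\kappa\in\mathbb Q$. Then $2^t\kappa\,\theta_{K,S}\in2^{n-\rho}\ell_K(E_K)$.
\end{claim}

Let $z$ be given by Claim~\ref{cl:norm}. Applying $\pi_{K'/L}$ to the hypothesis and using Claim~\ref{cl:euler}, we get
\begin{equation}\label{eq:z}
2^{n-\rho}\,\ell_L(z)=\kappa\,N_\Gamma\,\theta_{L,T}.
\end{equation}
The right hand side is killed by $\gamma-1$. Thus $z^{\gamma-1}=\pm1$, and $z^2$ is a unit of $K$. It follows that $K(z)/K$ is unramified at the odd primes. But $L/K$ is totally ramified at the primes above $\fq_1$, so $z\in K$ and hence $z\in E_K$.

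Now apply $\pi_{L/K}$ to \eqref{eq:z}. We have $\pi_{L/K}(\ell_L(z))=\ell_K(z^N)=N\ell_K(z)$ and $\pi_{L/K}(N_\Gamma)=N$. After dividing by $N$, we find
\[
2^{n-\rho}\,\ell_K(z)=\kappa\,\theta_{K,T}=\kappa\,(1-\tau)^t\,\theta_{K,S}=2^t\kappa\,\theta_{K,S},
\]
by Proposition~\ref{prop:cyclic}(a) and Lemma~\ref{lem:basic}. This proves the claim.

\smallskip

For (ii), write $M\theta_{K',S'}=\ell_{K'}(x)$ and apply Claim~\ref{cl:descent} with $y:=x^{1-g}$ and $\kappa:=M$.

For (i), let $\varepsilon'$ be the Stark unit of $(K'/k,S')$. By part (3) of the conjecture, $K'(\sqrt{\varepsilon'})$ is Galois over $k$. So $\varepsilon'$ and $\varepsilon'^{\,g}$ define the same Kummer extension of $K'$, and $\varepsilon'^{\,1-g}=y^2$ for some $y\in K'$. This $y$ lies in $E_{K'}$ because its square does. We apply Claim~\ref{cl:descent} with $\kappa:=1/2$.
\end{proof}

\begin{corollary}\label{cor:power}
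Set $r:=n-\rho+1-t$ and assume that $r\geq1$. If $\St(K'/k,S')$ holds, then $\St(K/k,S)$ holds and the Stark unit of $K$ is a $2^r$-th power in $K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(i), there is $z\in E_K$ with $\theta_{K,S}=\ell_K(z^{2^r})$. The unit $\varepsilon:=z^{2^r}$ is positive at $w$ and satisfies (1) and (2). It satisfies (3) because $K(\sqrt\varepsilon)=K$.
\end{proof}

Taking $n=d-1$ and using $t\leq2$, we obtain the theorem of the introduction. Under (H1) we get the answer to Roblot's question.

\begin{corollary}\label{cor:roblot}
Assume \textup{(H1)}, and assume that Stark's conjecture holds for the abelian extensions of $k$ in which $v$ splits totally.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Stark unit of $(K/k,S)$ is a $2^{d-3}$-th power. In particular, it is a square if $d\geq4$.
\item If $K/K^\tau$ is ramified at an odd prime, it is a $2^{d-2}$-th power. In particular, it is a square for all $d\geq3$.
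\end{enumerate}
To conclude that it is a square when $d\geq4$, it is enough to assume the conjecture for one extension $K'/k$ with $[K':K]=128$.
\end{corollary}

\begin{proof}
Here $\rho=1$, so $r=n-t$. For (a) and (b) we take $n=d-1$, and in (b) we have $t=1$. For the last assertion we take $n=3$.
\end{proof}

Part (ii) of Theorem~\ref{th:main} shows that, in large degree, the abelian condition and the integrality at $2$ follow from a weak form of the conjecture.

\begin{corollary}
Take $n=d-1$. Assume only that $2^a\theta_{K',S'}\in\ell_{K'}(E_{K'})$ for some integer $a$ with $0\leq a\leq d-\rho-4$. Then $\St(K/k,S)$ holds in full and the Stark unit is a square.
\end{corollary}

\begin{proof}
We get $\theta_{K,S}\in2^{d-1-\rho-t-a}\ell_K(E_K)\subset2\,\ell_K(E_K)$, and we conclude as in Corollary~\ref{cor:power}.
\end{proof}

\section{Squares from the index formula}

\noindent\textbf{In this section we assume (H1) and (H2), and we assume parts (1) and (2) of the conjecture for $(K/k,S)$ only.}

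\smallskip

Write $[K:k]=2m$ and $K^+:=K^\tau$. Let $\bar U_K$ be the group of units of $K$ modulo $\pm1$, written additively, and let $\bar\varepsilon$ be the class of $\varepsilon$. Let $U_K^-$ and $\Cl_K^-$ be the kernels of the norm $\Nm:=\Nm_{K/K^+}$ on $\bar U_K$ and on the class group. Let $P_K$ be the set of primes of $K^+$ above $S$ that are inert in $K$. The relative index formula of Roblot \cite[\S2]{roblot} states that
\begin{equation}\label{eq:index}
\big(U_K^-:\Z[G]\,\bar\varepsilon\big)=\big(\bar U_{K^+}:\Nm\bar U_K\big)\cdot2^{|P_K|}\cdot|\Cl_K^-| .
\end{equation}
If $H$ is a subgroup of $G$ not containing $\tau$, then $K^H/k$ also satisfies (H1) and (H2). By Lemma~\ref{lem:basic}(a), its Stark unit for the set $S$ is $\pm\Nm_{K/K^H}(\varepsilon)$. So \eqref{eq:index} applies to $K^H$ as well.

\begin{theorem}\label{th:primitive}
Assume that $2$ is a primitive root modulo the odd part of the exponent of $G$.\footnote{This includes the case where the odd part is $1$.} Then $\bar\varepsilon\in2^{d-3}\bar U_K$ if $G$ is cyclic, and in general
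\[
2^{v_2(m)}\,\bar\varepsilon\in2^{d-3}\,\bar U_K .
\]
In particular, $\varepsilon$ is a square if $d\geq4+v_2(m)$.
\end{theorem}

\begin{proof}
It is enough to prove these relations after tensoring with $\Z_2$. Assume first that $G$ is cyclic of order $2^am'$ with $m'$ odd. For $f\mid m'$, let $e_f\in\Z_2[G]$ be the sum of the idempotents of the characters of exact order $f$ of the odd part of $G$. Let $K_f$ be the subextension of degree $2^af$.

Consider the four finite $G$-modules
\[
U_K^-/\Z[G]\bar\varepsilon,\qquad\bar U_{K^+}/\Nm\bar U_K,\qquad\mathbb F_2[P_K],\qquad\Cl_K^- .
\]
Since $[K:K_f]$ is odd, the $2$-part of the corresponding module for $K_f$ is isomorphic to the $\Gal(K/K_f)$-invariants of the $2$-part for $K$. These invariants are the sum of the $e_{f'}$-components for $f'\mid f$. Applying \eqref{eq:index} to every $K_f$, we see by induction on $f$ that it holds for each $e_f$-component separately. Thus, setting
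\[
Y:=e_f(\Z_2\otimes\bar U_K),\qquad Y^0:=e_f(\Z_2\otimes\bar U_{K^+}),\qquad Y^-:=e_f(\Z_2\otimes U_K^-),
\]
we have
\begin{equation}\label{eq:comp}
\big(Y^-:\Z_2[G]\,e_f\bar\varepsilon\big)\geq\big(Y^0:(1+\tau)Y\big).
\end{equation}

We now bound the right hand side. Let $b:=2^{a-1}\phi(f)$, where $\phi$ is Euler's function. Let $\delta:=1$ if $f=1$ and $\delta:=0$ otherwise. By the unit theorem and (H1),
\[
(\R\otimes\bar U_K)\oplus\R\simeq\R[G]\oplus\R[G/\langle\tau\rangle]^{d-1}.
\]
So $Y^-$ and $Y^0$ are free over $\Z_2$, of ranks $b$ and $db-\delta$ respectively. Let $Y^\tau$ be the submodule of $Y$ fixed by $\tau$.

The map $1-\tau$ embeds $Y/(Y^\tau+Y^-)$ in $Y^-/2Y^-$, which has order $2^b$. The map $u\mapsto u^{\tau-1}$ embeds $(\bar U_K)^\tau/\bar U_{K^+}$ in the trivial $G$-module $\{\pm1\}$, so $(Y^\tau:Y^0)\leq2^\delta$. Finally, $1+\tau$ induces an isomorphism from $Y/(Y^0+Y^-)$ to $(1+\tau)Y/2Y^0$. Therefore
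\begin{equation}\label{eq:lower}
\big(Y^0:(1+\tau)Y\big)=\frac{(Y^0:2Y^0)}{(Y:Y^0+Y^-)}\geq2^{(db-\delta)-(b+\delta)}\geq2^{(d-3)b}.
\end{equation}

The group $Y^-$ is a module over
\[
R:=e_f\Z_2[G]/(1+\tau)\simeq\Z_2\otimes\Z[\zeta_{2^af}].
\]
Since $2$ is a primitive root modulo $f$, there is only one prime above $2$ in $\mathbb Q(\zeta_{2^af})$. So $R$ is a discrete valuation ring, of rank $b$ over $\Z_2$, and $Y^-\simeq R$. By \eqref{eq:comp} and \eqref{eq:lower}, the ideal generated by $e_f\bar\varepsilon$ has index at least that of $2^{d-3}R$. Hence it is contained in $2^{d-3}R$. Summing over $f$ proves the cyclic case.

Now let $G$ be arbitrary, and group the characters with $\chi(\tau)=-1$ according to their kernel $H$. Then $G/H$ is cyclic and $\tau\notin H$. Let $f$ be the odd part of $(G:H)$, and let $e_f\in\Z_2[G]$ be defined as above. The sum of the idempotents of the characters with kernel $H$ is
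\[
\frac{1-\tau}{2}\cdot e_f\cdot\frac1{|H|}\sum_{h\in H}h .
\]
Since $\tau\bar\varepsilon=-\bar\varepsilon$, we obtain
\[
m\,\bar\varepsilon=\sum_H\frac m{|H|}\;e_f\,\Nm_{K/K^H}(\bar\varepsilon).
\]
Each $|H|$ divides $m$, and each norm is divisible by $2^{d-3}$ by the cyclic case. This gives the second relation.

If $d\geq4+v_2(m)$, then $\bar\varepsilon\in2\bar U_K$ because $\bar U_K$ is torsion free. As $\varepsilon$ is positive at $w$, it is a square.
\end{proof}

The first value of $m$ not covered by Theorem~\ref{th:primitive} is $m=7$. There are two primes above $2$ in $\mathbb Q(\zeta_7)$, and the index formula controls only the sum of the two corresponding valuations. This is why Theorem~\ref{th:main} calls on the Stark unit of a larger field.

The bound $d\geq4$ in Corollary~\ref{cor:roblot} cannot be improved. Let $k:=\mathbb Q(\alpha)$ with $\alpha^3-\alpha^2-13\alpha+1=0$, and let $v$ be the real place at which $\alpha$ is negative. Let $K$ be the ray class field whose modulus is the product of the other two real places. Roblot \cite[\S5]{roblot} shows that $K/k$ is a quadratic extension satisfying (H1) and (H2) with $S=S(K/k)$, and that its Stark unit exists and is not a square. This extension is unramified at all finite primes, so it also shows that the ramification hypothesis in Corollary~\ref{cor:roblot}(b) cannot be dropped.

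\end{document}
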